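\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Util}{\mathsf{Util}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inte}{int}

\title{Truthful Knowledge Partitions for the Isotonic Mechanism:\\ A Characterization for Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Isotonic Mechanism asks an author to rank her submissions and projects their review scores onto the vectors consistent with her answer. We determine which other questions an author with convex utility would answer honestly. Let the scores come from any regular one-parameter exponential family, and let the question have finitely many answers, each describing a convex set. On the range of possible qualities, the truthful questions are exactly the grouped rankings: the papers are split into fixed groups, and the author sorts each group into tiers of prescribed sizes. The same holds with infinitely many answers for Gaussian scores and for all families bounded below. This proves the zero-intercept conjecture of Yan, Su and Fan, removes the range and growth conditions that excluded binomial, Poisson and gamma scores from their necessity theorem, and strengthens that theorem to an equivalence. Convexity cannot be dropped: asking only for the parity of the true ranking is truthful in every exponential family.
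\end{abstract}

\section{Introduction}

At large machine learning conferences, many authors submit several papers and each paper is scored by only a few reviewers. Su \cite{su21,su22} proposed to reduce the resulting noise with the authors' help. An author ranks her papers before the reviews arrive, and the conference replaces the scores by their isotonic regression along that ranking. Yan, Su and Fan \cite{ysf} studied this \emph{Isotonic Mechanism} for scores from an exponential family, where the variance may depend on the quality. We work in their model.

Let $\rho$ be a $\sigma$-finite measure on $\R$, not concentrated at one point, and let
\[
p_\theta(x)=e^{\theta x-b(\theta)},\qquad \theta\in\Theta=\Big\{\theta:\int e^{\theta x}\rho(dx)<\infty\Big\},
\]
be probability densities with respect to $\rho$. Throughout, the family is \emph{regular}: $\Theta$ is nonempty and open. The mean $b'(\theta)$ is then an increasing bijection from $\Theta$ onto $M=(\alpha,\beta)$, the interior of the convex hull of the support of $\rho$ \cite[Chapters 8--9]{bn}. We write $K$ for the closure of $M$ in $\R$, and $\sigma^2(m)$ for the variance when the mean is $m$. An author has $n$ papers with qualities $\mu\in M^n$. Their scores $X_1,\dots,X_n$ are independent members of the family with $\E X_i=\mu_i$.

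Following \cite{su22}, a question is a division of $\R^n$ into possible answers.

\begin{definition}
A \emph{convex knowledge partition} is a collection $\cS$ of nonempty closed convex sets that cover $\R^n$, none of which meets the interior of another. It is \emph{linear} if it consists of the closed regions cut out by finitely many hyperplanes.
\end{definition}

The closures of the sets in any partition of $\R^n$ into convex sets form such a collection. The author reports an element $S\in\cS$, and the adjusted scores are the Euclidean projection $P_SX$. With utility function $U$, she receives
\[
\Util_\mu(S)=\E_\mu\sum_{i=1}^nU\big((P_SX)_i\big).
\]

\begin{definition}
The partition $\cS$ is \emph{truthful} if $\Util_\mu(S)\ge\Util_\mu(S')$ for all $S,S'\in\cS$, all $\mu\in S\cap M^n$, and all nondecreasing convex $U:\R\to\R$.
\end{definition}

The Isotonic Mechanism uses the $n!$ \emph{ranking cones} $C_\pi=\{x:x_{\pi(1)}\ge\dots\ge x_{\pi(n)}\}$, which form a truthful partition \cite[Theorem 1]{ysf}. In the other direction, \cite[Theorem 3]{ysf} assumes that
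\begin{equation}\label{eq:growth}
M=\R\qquad\text{and}\qquad b'(\theta)/\sqrt{b''(\theta)}\to\pm\infty\ \text{ as }\theta\to\pm\infty,
\end{equation}
and states that the hyperplanes of a truthful linear partition have the form $x_i-x_j=c$. The authors conjecture that $c=0$, and establish this for Gaussian scores. Three questions remain.
\begin{enumerate}
\item Are the intercepts always zero, and what happens for families that violate \eqref{eq:growth}, such as the binomial?
\item Exactly which partitions are truthful, including those that are not linear?
\item Does the answer depend on the convexity of the elements?
\end{enumerate}
We state our answers in the rest of this section. They are proved in Sections \ref{sec:suff} and \ref{sec:nec}.

\subsection{Truthfulness}

\begin{definition}
Fix a partition of the papers into \emph{groups}. For each group, fix a sequence of positive \emph{tier sizes} that add up to the size of the group. A report assigns the papers of each group to its tiers, and corresponds to the cone
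\[
\{x: x_i\ge x_j\text{ whenever $i$ and $j$ are in the same group and $i$ is in a higher tier}\}.
\]
The collection of these cones is a \emph{grouped ranking}.
\end{definition}

A single group gives the coarse rankings of \cite{su22,ysf}. Tiers of size one give the local rankings of \cite{su22}.

\begin{theorem}\label{thm:suff}
Every grouped ranking is truthful.
\end{theorem}

This is the easy direction. It follows from \cite[Theorem 2]{ysf} by adding over the groups, and we include a short direct proof.

\subsection{What else can be elicited?}

Our main result says that there is nothing else.

\begin{theorem}\label{thm:main}
Let $\cS$ be a truthful convex knowledge partition. Suppose that $\cS$ is finite or that $\inf\Theta=-\infty$. Then the elements of $\cS$ that have an interior point in $M^n$ are in bijection with the elements of a grouped ranking $\cR$, and corresponding elements $S$ and $R$ satisfy
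\[
S\subset R,\qquad S\cap K^n=R\cap K^n,\qquad P_S=P_R\ \text{ on }K^n .
\]
In particular, among such partitions in which every element has an interior point in $M^n$, the truthful ones are exactly the grouped rankings.
\end{theorem}

For finite partitions, the theorem thus covers every regular family. The condition $\inf\Theta=-\infty$, which permits infinitely many elements of any dimension, means that $\E e^{-sX_1}<\infty$ for all $s>0$. It holds for the Gaussian family and for every family bounded below, including the binomial, Poisson, negative binomial and gamma families. The restriction to $M^n$ is needed because a conference can always add an answer that is so bad that nobody chooses it.

Theorem \ref{thm:main} shows that the full ranking is the finest truthful convex question. It also shows that pairwise comparisons and symmetry are not enough for truthfulness. For example, ask for the better of papers 1 and 2, the better of papers 3 and 4, and the best of all four. The eight answers are convex, are defined by comparisons, and are permutations of one another. They do not form a grouped ranking, so this question fails to be truthful in every regular family.

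For linear partitions we obtain the conjecture of \cite{ysf}, without \eqref{eq:growth} and with a converse.

\begin{corollary}\label{cor:linear}
If a linear knowledge partition is truthful, then there is a partition of the papers into groups such that the hyperplanes meeting $M^n$ are exactly the hyperplanes $x_i=x_j$ with $i\ne j$ in the same group. Conversely, the hyperplanes arising in this way from any partition into groups cut out a truthful partition.
\end{corollary}

\subsection{The role of convexity}

Convexity makes the adjusted scores unique. If it is dropped, we let the mechanism choose uniformly among the nearest points. New truthful questions then appear.

\begin{prop}\label{prop:parity}
Let $S_+$ and $S_-$ be the unions of the cones $C_\pi$ over even and odd $\pi$, respectively. For $n\ge2$, the partition $\{S_+,S_-\}$ is truthful in every regular exponential family.
\end{prop}

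For discrete scores, a nonconvex truthful question need not even be ordinal. Take Bernoulli scores, the set $\{x:x_1\in[0,\frac13]\cup[\frac23,1]\}$, and the closure of its complement. Both sets contain $\{0,1\}^n$, so neither report changes the scores.

\subsection{Related work}

The closest results are those of \cite{ysf} described above and those of Su \cite{su22} for additive noise. Su introduced knowledge partitions and showed that a truthful one must be cut by hyperplanes $x_i=x_j$. His argument uses the noiseless case, which is not available within a fixed exponential family. He also gave examples of comparison-based partitions that are truthful and of others that are not. Later work has gone in other directions. Guo, Su, Wu and Xu \cite{guo} treat papers with several owners, and reduce truthful mechanisms with owner-specific groups of papers to mechanisms with common groups. Wen et al.\ \cite{wen} weaken the convexity of the utility when selecting best papers.

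We borrow two ideas from \cite{ysf}: the swapping argument behind Theorem \ref{thm:suff}, and the device of moving the ground truth far away and rescaling. Convex unions of ranking cones are studied combinatorially in \cite{morton}.

\section{Truthfulness}\label{sec:suff}

\subsection{Preliminaries}

Let $S$ be a nonempty closed convex set, $d(x,S)$ the distance to it, and $\rec S$ its recession cone. The map $P_S$ is $1$-Lipschitz, and
\begin{equation}\label{eq:vi}
\langle x-P_Sx,z-P_Sx\rangle\le0\quad(z\in S),\qquad \langle x-P_Sx,v\rangle\le0\quad(v\in\rec S).
\end{equation}
Let $\one$ be the all-ones vector and $\one_A$ the indicator vector of $A$. We call $S$ \emph{shift invariant} if $\pm\one\in\rec S$. In that case $\langle\one,P_Sx\rangle=\langle\one,x\rangle$. A \emph{hinge} is a function $h_t(u)=(u-t)_+$. The following standard fact is proved in the appendix.

\begin{lemma}\label{lem:hinge}
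If $\Util_\mu(S)\ge\Util_\mu(S')$ for every hinge, then this holds for every nondecreasing convex $U$. If $S$ and $S'$ are also shift invariant, then it holds for every convex $U$.
\end{lemma}

The \emph{order cone} of a partial order $\succeq$ on $\{1,\dots,n\}$ is $R=\{x:x_i\ge x_j\text{ whenever }i\succeq j\}$. A set $A$ is an \emph{upper set} if $j\in A$ and $i\succeq j$ imply $i\in A$. We use a classical property of isotonic regression (cf.\ \cite[Chapter 1]{rwd}):
\begin{equation}\label{eq:upper}
\sum_{l=1}^nh_t\big((P_Rx)_l\big)=\max_{A\text{ upper}}\ \sum_{l\in A}(x_l-t).
\end{equation}
To check it, put $y=P_Rx$. For an upper set $A$ we have $\one_A\in R$, so $\sum_Ax_l\le\sum_Ay_l$ by \eqref{eq:vi}. For $A=\{l:y_l>t\}$ equality holds, since $y-\varepsilon\one_A\in R$ for small $\varepsilon>0$.

\subsection{Proof of Theorem \ref{thm:suff}}

Fix a hinge, and let $f_R(x)$ denote \eqref{eq:upper}. Suppose that a report $R$ puts $i$ in a higher tier than $j$ in the same group, and let $\tau$ be the transposition $(i\,j)$. Every upper set that contains $j$ contains $i$. Hence $f_R(x)\ge f_R(\tau x)=f_{\tau R}(x)$ whenever $x_i\ge x_j$. With $p(x)=\prod_lp_{\theta_l}(x_l)$,
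\[
\Util_\mu(R)-\Util_\mu(\tau R)=\int_{x_i>x_j}\big[f_R(x)-f_R(\tau x)\big]\big[p(x)-p(\tau x)\big]\,\rho^{\otimes n}(dx).
\]
This is nonnegative if $\mu_i\ge\mu_j$, since $p(x)/p(\tau x)=e^{(\theta_i-\theta_j)(x_i-x_j)}$.

Thus correcting an inverted pair never lowers the utility. Finitely many corrections turn any report into one that contains $\mu$. Two reports that contain $\mu$ differ by a permutation fixing $\mu$, so they have the same utility. Lemma \ref{lem:hinge} completes the proof.

\subsection{Proof of Proposition \ref{prop:parity}}

Fix a hinge. Let $f_\pm(x)$ be the average of $\sum_lh_t(y_l)$ over the finitely many nearest points $y\in S_\pm$ to $x$. The function $g=f_+-f_-$ changes sign under each transposition, so it vanishes when two coordinates are equal. If $x_1>\dots>x_n$, then $f_+(x)=\sum_lh_t(x_l)$. Each nearest point of $S_-$ equals $P_{C_\pi}x$ for some $\pi$, so \eqref{eq:upper} gives $g(x)\ge0$. Summing over permutations,
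\[
\E_\mu g(X)=e^{-\sum_lb(\theta_l)}\int_{x_1>\dots>x_n}g(x)\det\big(e^{\theta_ix_j}\big)_{i,j}\,\rho^{\otimes n}(dx).
\]
The kernel $e^{\theta x}$ is totally positive \cite{karlin}, meaning that this determinant is nonnegative when $\theta_1\ge\dots\ge\theta_n$. Permuting the $\theta_i$ multiplies it by the sign of the permutation. So $\E_\mu g(X)$ is nonnegative on $S_+$ and nonpositive on $S_-$. The proof of Lemma \ref{lem:hinge} applies unchanged to the randomized projections.

\section{Only grouped rankings are truthful}\label{sec:nec}

\subsection{Preliminaries}

The next lemma collects what we need about the family and about distant points. Its proof is in the appendix.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] There are random variables $X(m)$, $m\in M$, with the laws of the family, that are nondecreasing in $m$. Almost surely, $X(m)\to\beta$ as $m\uparrow\beta$ and $X(m)\to\alpha$ as $m\downarrow\alpha$.
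\item[(b)] If $\alpha=\inf\Theta=-\infty$, then $\sigma(m_k)/|m_k|\to0$ for some sequence $m_k\to-\infty$.
\item[(c)] For every nonempty closed convex $S$ and every $x$, we have $P_S(sx)/s\to P_{\rec S}x$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

We always use the coupling in (a), independently across coordinates. It gives $\E|X(m)-X(m')|=|m-m'|$. For a hinge, $\Util_\mu(S)$ is therefore Lipschitz in $\mu$, uniformly in $S$. In particular, it does not matter for truthfulness how boundary points are assigned to elements.

Our induction passes through collections that need not cover the space.

\begin{definition}
A \emph{menu} is a collection $\cS$ of nonempty closed convex subsets of $\R^n$ such that:
\begin{enumerate}
\item[(M1)] no element meets the interior of another;
\item[(M2)] $\Util_\mu(S)\ge\Util_\mu(S')$ for all $S,S'\in\cS$, all $\mu\in S\cap M^n$, and all hinges.
\end{enumerate}
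A menu is \emph{rich} if every $z\in(0,\infty)^n$ lies in the recession cone of some element.
\end{definition}

We record three simple observations.
\begin{itemize}
\item \emph{Overlap.} If $\rec S'$ meets $\inte\rec S$, then $S'$ meets $\inte S$. Indeed, if $z$ is a common point, $p\in S$ and $p'\in S'$, then $p'+tz\in p+\inte\rec S$ for large $t$.
\item \emph{Reflection.} If all elements of a menu $\cS$ are shift invariant, then every convex utility may be used in (M2), by Lemma \ref{lem:hinge}. Hence $\{-S:S\in\cS\}$ is a menu for the regular exponential family of $-X$.
\item \emph{Facets.} A convex union $R$ of ranking cones is an order cone. Each facet of $R$ lies in a hyperplane $x_i=x_j$, and contains the common facet of a ranking cone inside $R$ and a ranking cone outside $R$.
\end{itemize}

For nonempty closed convex sets, write $S_k\to S$ if $P_{S_k}\to P_S$ pointwise. This is ordinary (Painlev\'e--Kuratowski) set convergence, and we use the following facts \cite[Chapter 4]{rw}. The convergence is metrizable. A sequence of sets that meet a fixed ball has a convergent subsequence. An increasing sequence converges to the closure of its union. If $S_k\to S$, each compact subset of $\inte S$ lies in $\inte S_k$ for large $k$.

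\begin{lemma}\label{lem:closure}
Adding all limits to a menu produces a menu that is closed under limits. No added element has an interior point.
\end{lemma}

\begin{proof}
Let $S_k\to S$ and $S'_k\to S'$, with $S_k$ and $S_k'$ in the menu. If $S'$ meets $\inte S$, then $S_k'$ meets $\inte S_k$ for large $k$. So $S'_k=S_k$, and $S'=S$. If $S$ has an interior point, then the $S_k$ eventually contain a common ball, so they are eventually equal to $S$. For (M2), let $\mu\in S\cap M^n$. Apply (M2) to $S_k$ and $S'_k$ at $P_{S_k}\mu$, which tends to $\mu$. The inequality passes to the limit by the Lipschitz property in $\mu$ and dominated convergence.
\end{proof}

Closedness will be used as follows:
\begin{equation}\label{eq:ray}
\text{if elements $S_k\ni kz$, $k=1,2,\dots$, all meet a fixed ball, then $z\in\rec S$ for some element $S$.}
\end{equation}
Indeed, pass to a subsequence with $S_k\to S$ and put $p_k=P_{S_k}0$. For $s\ge0$, the points $p_k+(s/k)(kz-p_k)$ lie in $S_k$ when $k\ge s$, and they converge to $P_S0+sz$.

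\subsection{Proof architecture}

The argument of \cite{ysf} moves $\mu$ far away so that the noise becomes negligible. This is impossible for bounded scores, and also for gamma scores, whose noise is proportional to the mean. We instead push papers to the ends of $M$. If one score is much larger than the others, the direction of $X$ is known however noisy that score is.

Step 1 uses this to show that no ranking cone is split between elements. When $M$ is unbounded above, we remove the best paper and use induction on $n$. When $M=\R$, this gives information only at infinity, and a comparison of high moments rules out the elements that cannot be seen from there.

Step 2 shows, using only the utility $u^2$, that neighboring elements are mirror images of each other. This forces a grouped ranking.

\subsection{Step 1: no ranking is split}

\begin{prop}\label{prop:step1}
Under the assumptions of Theorem \ref{thm:main}, for each ranking $\pi$ some element of $\cS$ contains $C_\pi\cap K^n$.
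\end{prop}

We begin with the tools for the induction. If $e_k\in\rec S$, let $S^{(k)}\subset\R^{n-1}$ be the closure of the image of $S$ under deletion of coordinate $k$. The collection of these sets is the \emph{link} of $\cS$ at $e_k$.

\begin{lemma}\label{lem:link}
Let $\beta=\infty$ and $n\ge2$, and let $\cS$ be a menu. If $S'^{(k)}$ meets $\inte S^{(k)}$, then $S'=S$. The link at $e_k$ is a menu.
\end{lemma}

\begin{proof}
Take $k=1$. If $S'^{(1)}$ meets $\inte S^{(1)}$, then some point $w$ in the image of $S'$ is interior to a simplex in the image of $S$. For large $t$, the point $(t,w)$ lies in both $S'$ and $\inte S$. This proves the first claim, and hence (M1).

As $t\to\infty$, the sets $S-te_1$ increase and converge to $\R\times S^{(1)}$. Therefore
\[
\Delta(t,w):=P_S(t,w)-(t,P_{S^{(1)}}w)\to0 .
\]
For a fixed $(t_0,w_0)\in S$, we also have $\|\Delta(t,w)\|\le(t_0-t)_++2\|w-w_0\|$. Lemma \ref{lem:basic}(a) and dominated convergence give, for every hinge $U$ and every $w\in M^{n-1}$,
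\[
\Util_{(t,w)}(S)-\E U(X(t))\to\Util_w(S^{(1)})\qquad(t\to\infty).
\]
If $w$ is in the image of $S$, then $(t,w)\in S$ for large $t$, so (M2) passes to the limit. Continuity in $w$ extends it to all of $S^{(1)}\cap M^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:infinity}
Let $\beta=\infty$, and let $\cS$ be a rich menu. Its links are rich, and for each $\pi$ there is a unique $S^\pi\in\cS$ with $\rec S^\pi\supset C_\pi\cap[0,\infty)^n$.
\end{lemma}

\begin{proof}
Let $f(y)=\sum_l(y_l)_+$. We first show that
\begin{equation}\label{eq:axis}
f(P_{\rec S}e_1)\le1\qquad\text{for every }S\in\cS.
\end{equation}
Fix $\varepsilon>0$ and put $z=(1,\varepsilon,\dots,\varepsilon)$. Choose an element $S_\varepsilon$ with $z\in\rec S_\varepsilon$, and a point $p\in S_\varepsilon$. For large $t$, the point $\mu=p+tz$ lies in $S_\varepsilon\cap M^n$. The negative parts of the scores have bounded means as $t\to\infty$. Hence
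\[
\E(X_1)_+=t+O(1),\qquad \E\|X-(X_1)_+e_1\|\le n\varepsilon t+O(1).
\]
By Lemma \ref{lem:basic}(c), for each $S\in\cS$ and $\delta>0$ there is a constant $c$ with $\|P_S(se_1)-sP_{\rec S}e_1\|\le\delta s+c$ for all $s\ge0$. So, for the utility $h_0$,
\[
\limsup_{t\to\infty}\big|\Util_\mu(S)/t-f(P_{\rec S}e_1)\big|\le n^{3/2}\varepsilon .
\]
Moreover $\|P_{\rec S_\varepsilon}e_1-e_1\|\le\|z-e_1\|$, so $f(P_{\rec S_\varepsilon}e_1)\le1+n\varepsilon$. Comparing $S$ with $S_\varepsilon$ and letting $\varepsilon\to0$ proves \eqref{eq:axis}.

Next we deduce that
\begin{equation}\label{eq:top}
z\in\rec S\cap(0,\infty)^n\ \text{ and }\ z_1>z_j\text{ for all }j\ne1\quad\Longrightarrow\quad e_1\in\rec S.
\end{equation}
Put $y=P_{\rec S}e_1$. By \eqref{eq:vi} and \eqref{eq:axis},
\[
z_1\le\langle y,z\rangle\le\sum_j(y_j)_+z_j\le z_1 .
\]
Equality forces $y_1=1$. Since $\|y\|\le1$, we get $y=e_1$, as claimed.

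Given $w\in(0,\infty)^{n-1}$, choose $z_1>\max_jw_j$ and an element $S$ with $(z_1,w)\in\rec S$. By \eqref{eq:top}, $S^{(1)}$ belongs to the link, and $w\in\rec S^{(1)}$. So the link at $e_1$ is rich, and likewise at every $e_k$.

We prove the existence of $S^\pi$ by induction on $n$. For $n=1$ it is the definition of richness. Let $n\ge2$, and take $\pi$ to be the identity. By induction, there is an element $S$ with $e_1\in\rec S$ and
\[
\rec S^{(1)}\supset\{(z_2,\dots,z_n):z_2\ge\dots\ge z_n\ge0\}.
\]
Given $z_1>\dots>z_n>0$, choose $S'$ with $z\in\rec S'$. By \eqref{eq:top}, $e_1\in\rec S'$. The vector $(z_2,\dots,z_n)$ lies in both $\rec S'^{(1)}$ and $\inte\rec S^{(1)}$. The overlap observation and Lemma \ref{lem:link} give $S'=S$. Thus the closed cone $\rec S$ contains all such $z$, and we may take $S^\pi=S$. Uniqueness follows from the overlap observation.
\end{proof}

If the elements are shift invariant, Lemma \ref{lem:infinity} gives $\rec S^\pi\supset C_\pi$. The links are then shift invariant as well, and the reflected menu is rich. The next two lemmas handle the case $M=\R$.

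\begin{lemma}\label{lem:moment}
Suppose that $M=\R$ and $\inf\sigma^2>0$. In a rich menu of shift-invariant sets, every element equals $S^\pi$ for some $\pi$.
\end{lemma}

\begin{proof}
We first show that the recession cone of each element $S$ contains one of the vectors $\pm e_k$. Suppose not. Then there are constants $r_0<1$ and $c_0$ with $\|y\|_\infty\le r_0\|y\|+c_0$ on $S$. Otherwise $S$ would contain an unbounded sequence whose directions converge to some $\pm e_k$. Since $\|P_Sx\|\le\|x\|+\|P_S0\|$, there are $r<1$ and $c$ with
\[
\|P_Sx\|_\infty\le\max\{r\|x\|,c\}\qquad(x\in\R^n).
\]
For each $i$, there are elements $S'$ and $S''$ with $e_i\in\rec S'$ and $-e_i\in\rec S''$, obtained by ranking $i$ first and last. By \eqref{eq:vi}, $(P_{S'}x)_i\ge x_i\ge(P_{S''}x)_i$.

Fix $\mu\in S$, and put $q_p=\max_i\E_\mu X_i^{2p}$ for integers $p\ge0$. Comparing $S$ with $S'$ and $S''$ under the convex utility $u^{2p}$ gives
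\[
q_p\le2\,\Util_\mu(S)\le2n\big(r^{2p}\,\E\|X\|^{2p}+c^{2p}\big).
\]
The scores are unbounded, so $q_p^{1/p}\to\infty$. Hence $q_p\le4nr^{2p}\E\|X\|^{2p}$ for large $p$. Put $a_p=q_p/p!$ and fix $\lambda\in(r^2,1)$. Expanding $(\sum_iX_i^2)^p$ into at most $(p+1)^n$ terms and using independence, we find $p_0\ge2$ such that
\begin{equation}\label{eq:rec}
a_p\le\lambda^p\max_{k_1+\dots+k_n=p}a_{k_1}\cdots a_{k_n}\qquad(p\ge p_0).
\end{equation}
Since $a_0=1$ and $a_p>0$, the maximum is not attained with some $k_i=p$. Induction gives $a_p\le B^p$ for all $p$, where $B=\max_{1\le p<p_0}a_p^{1/p}$. So $L=\limsup_pa_p^{1/p}$ is finite. For any $L'>L$, there is a constant $D$ with $a_k\le DL'^k$ for all $k$, and \eqref{eq:rec} yields $L\le\lambda L'$. Therefore $L=0$.

It follows that $\E e^{sX_1^2}\le\sum_ps^pa_p<\infty$ for every $s>0$. Thus, for all real $u$,
\[
b(\theta_1+u)-b(\theta_1)=\log\E e^{uX_1}\le\frac{u^2}{4s}+\log\E e^{sX_1^2}.
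\]
So $\Theta=\R$, and since $s$ is arbitrary, this contradicts $\inf b''>0$.

Now use induction on $n$. For $n=1$, the only shift-invariant set is $\R$. For $n\ge2$, let $S$ be an element. After reflecting if necessary, $e_k\in\rec S$ for some $k$. By induction, $\rec S^{(k)}\supset C_{\pi'}$ for some ranking $\pi'$ of the other papers. Let $\pi$ put $k$ first and continue with $\pi'$. Then $e_k\in\rec S^\pi$, and $\rec (S^\pi)^{(k)}\supset C_{\pi'}$ as well. The overlap observation and Lemma \ref{lem:link} give $S=S^\pi$.
\end{proof}

\begin{lemma}\label{lem:intercept}
In the setting of Lemma \ref{lem:moment}, suppose also that the menu covers $\R^n$. Then $C_\pi\subset S^\pi$ for every $\pi$. In particular, every element contains $0$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial.

For $n=2$, the menu is either $\{\R^2\}$ or consists of two half-planes $\{x_1-x_2\le c\}$ and $\{x_1-x_2\ge c\}$. If $c\ne0$, we may assume $c>0$ by symmetry. At $\mu=0$ the first half-plane is the true one, and $Y=X_1-X_2$ is symmetric with $0$ in its support. Under the utility $u^2$, reporting the second half-plane gains
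\[
\tfrac12\E\big[\max(Y,c)^2-\min(Y,c)^2\big]=\tfrac12\E(c^2-Y^2)_+>0.
\]
So $c=0$.

Let $n\ge3$. The menu is finite by Lemma \ref{lem:moment}. Every ray in direction $e_k$ therefore ends inside one element, so the link at $e_k$ covers $\R^{n-1}$. By induction, all its elements contain $0$. By reflection, the same is true for the analogous link at $-e_k$.

Suppose that $\pi'$ is obtained from $\pi$ by exchanging consecutive papers $i$ and $j$, with $i$ above $j$ in $\pi$, and that $S^\pi\ne S^{\pi'}$. These two elements are separated by a hyperplane. Its normal is nonnegative on $C_\pi$ and nonpositive on $C_{\pi'}$, so it vanishes on their common facet. Hence, for some $c$,
\[
S^\pi\subset\{x_i-x_j\ge c\},\qquad S^{\pi'}\subset\{x_i-x_j\le c\}.
\]
Since $n\ge3$, some paper $k\notin\{i,j\}$ is first in both rankings or last in both. The two elements then appear in a common link, where both contain $0$. Thus $c=0$.

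For an element $S$, the overlap observation shows that $\rec S$ is the union of the $C_\pi$ with $S^\pi=S$. We have just seen that $S$ satisfies every facet inequality of this convex union. So $S\subset\rec S$. Consequently $S^\pi$ is the only element that can meet $\inte C_\pi$. Since the menu covers $\R^n$, we get $C_\pi\subset S^\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step1}]
By Lemma \ref{lem:closure}, we may assume that $\cS$ is closed under limits. This does not affect finiteness, and the element we seek has an interior point, so it belongs to the original partition. For $\mu\in M^n$, let $S_\mu$ be an element containing $\mu$. Note that
\begin{equation}\label{eq:contract}
\|P_{S_\mu}X-\mu\|\le\|X-\mu\|.
\end{equation}

\medskip\noindent\textbf{Case 1: $\alpha>-\infty$.}
Translate so that $\alpha=0$. Let $v$ be a vector whose coordinates are finite endpoints of $M$. As $\mu\to v$, we have $\E\|X-v\|\to0$. By (M2) and \eqref{eq:contract},
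\[
\sum_lh_t((P_Sv)_l)\le\sum_lh_t(v_l)\qquad\text{for all $S\in\cS$ and $t\in\R$.}
\]
Taking $t$ to be the $j$th largest coordinate of $v$, we obtain weak majorization:
\begin{equation}\label{eq:corner}
\text{the sum of any $j$ coordinates of $P_Sv$ is at most the sum of the $j$ largest coordinates of $v$.}
\end{equation}
In particular, $y=P_S0$ has no positive coordinate. If $S$ contains a point $z\ge0$, then \eqref{eq:vi} gives $\|y\|^2\le\langle y,z\rangle\le0$. So every element that meets $[0,\infty)^n$ contains $0$. By \eqref{eq:ray}, the menu is rich. An element whose recession cone meets $(0,\infty)^n$ meets the orthant, and therefore contains $0$.

If $\beta=\infty$, the element $S^\pi$ of Lemma \ref{lem:infinity} thus contains $C_\pi\cap[0,\infty)^n$.

If $\beta<\infty$, take $\pi$ to be the identity. Fix $z_1>\dots>z_n>z_{n+1}=0$ and an element $S$ with $z=(z_1,\dots,z_n)\in\rec S$. For $v=\beta\one_{\{1,\dots,k\}}$ and $y=P_Sv$, summation by parts gives
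\[
0\ge\langle v-y,z\rangle=\sum_{j=1}^n(z_j-z_{j+1})\sum_{l\le j}(v_l-y_l).
\]
Each inner sum is nonnegative by \eqref{eq:corner}, so all of them vanish and $y=v$. Hence $S$ contains every vertex of the simplex $C_\pi\cap K^n$.

\medskip\noindent\textbf{Case 2: $\alpha=-\infty$.}
We claim that the shift-invariant elements cover $\R^n$. Since $\|P_{\rec S}(-\one)\|\le\sqrt n$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:cs}
\langle\one,P_{\rec S}(-\one)\rangle\le-n\quad\Longrightarrow\quad-\one\in\rec S.
\end{equation}
We use the linear utility $U(u)=u$.

Suppose first that $\cS$ is finite. Some element $S_0$ contains $-t\one$ for all large $t$. It meets $M^n$ and has $-\one\in\rec S_0$. Given $z\in\R^n$, some element $S$ contains $z+t\one$ for all large $t$, so $\one\in\rec S$. By \eqref{eq:vi},
\[
\langle\one,P_{S_0}x\rangle\le\langle\one,x\rangle\le\langle\one,P_Sx\rangle\qquad(x\in\R^n).
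\]
Truthfulness at a point of $S_0\cap M^n$ forces equality almost surely. By continuity, $\langle\one,P_S(a\one)\rangle=na$ for every $a$ in the support of $\rho$. Divide by $|a|$ and let $a\to-\infty$. Lemma \ref{lem:basic}(c) and \eqref{eq:cs} show that $S$ is shift invariant, so $z\in S$.

Suppose instead that $\inf\Theta=-\infty$. Take $\mu=m_k\one$ with $m_k$ as in Lemma \ref{lem:basic}(b). For every element $S$, truthfulness and \eqref{eq:contract} give
\[
\langle\one,P_S(m_k\one)\rangle\le nm_k+2n\sigma(m_k).
\]
Dividing by $|m_k|$ and using \eqref{eq:cs}, we get $-\one\in\rec S$. Given $z$, an element containing $z+k\one$ therefore contains $z+t\one$ for all $t\le k$. A subsequential limit of these elements as $k\to\infty$ contains the line $z+\R\one$. This proves the claim.

Now discard all elements that are not shift invariant. What remains is a menu that covers $\R^n$ and is closed under limits. If $\beta<\infty$, apply Case 1 to its reflection.

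It remains to consider $M=\R$. Use the utility $(u-m)^2$ at $\mu=m\one$. By shift invariance and \eqref{eq:contract}, every element satisfies
\begin{equation}\label{eq:ball}
d(0,S)^2=d(m\one,S)^2\le\Util_\mu(S)\le\Util_\mu(S_\mu)\le n\sigma^2(m)\qquad(m\in\R).
\end{equation}
So all elements meet a fixed ball, and the menu is rich by \eqref{eq:ray}. If $\inf\sigma^2=0$, then \eqref{eq:ball} shows that every element contains $0$. Hence $S^\pi\supset\rec S^\pi\supset C_\pi$. If $\inf\sigma^2>0$, apply Lemma \ref{lem:intercept}.
\end{proof}

\subsection{Step 2: neighbors are mirror images (Proof of Theorem \ref{thm:main})}

By Proposition \ref{prop:step1} and (M1), each $C_\pi\cap K^n$ lies in a unique element of $\cS$. Let $S\in\cS$ have an interior point in $M^n$, and let $R$ be the union of the $C_\pi$ with $C_\pi\cap K^n\subset S$. Interior points with distinct coordinates are dense in $S\cap M^n$, and each of them lies in $R$ by (M1). Thus $S\cap M^n=R\cap M^n$.

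Fix $m\in M$. The set $R$ is invariant under dilations about $m\one$ and agrees with the convex set $S$ near that point. So $R$ is convex, hence an order cone, and $S\subset R$. It follows that $S\cap K^n=R\cap K^n$. Clipping each coordinate to $K$ maps $R$ into itself and does not increase the distance to any point of $K^n$. Hence $P_R$ maps $K^n$ into $R\cap K^n\subset S$, and $P_S=P_R$ on $K^n$.

These cones $R$ therefore form a truthful convex knowledge partition $\cR$. We must show that it is a grouped ranking. Put
\[
D_\mu(R)=\E_\mu\, d(X,R)^2 .
\]
Order cones are shift invariant and satisfy $\|P_Rx\|^2=\|x\|^2-d(x,R)^2$. The utility $u^2$ thus gives
\begin{equation}\label{eq:indiff}
D_\mu(R)=D_\mu(R')\qquad\text{for }R,R'\in\cR\text{ and }\mu\in R\cap R'\cap M^n.
\end{equation}
The following lemma shows that such equalities determine an order cone.

\begin{lemma}\label{lem:rigid}
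Let $R$ and $R'$ be order cones that contain $C=\{x_1\ge\dots\ge x_n\}$. Let $F=C$, or let $F=C\cap\{x_k=x_{k+1}\}$ for some $k$ such that both cones lie in $\{x_k\ge x_{k+1}\}$. If $D_\mu(R)=D_\mu(R')$ for all $\mu\in F\cap M^n$, then $R=R'$.
\end{lemma}

\begin{proof}
Let $\succeq$ and $\succeq'$ be the two orders. Split $1,\dots,n$ into consecutive blocks, all singletons except for $\{k,k+1\}$ in the second case. The orders agree on each block. We use induction on the number of blocks, the case of one block being clear. Let $T$ be the first block and $B$ the last.

Write $R_T$ and $R_{-T}$ for the cones of the restrictions of $\succeq$ to $T$ and to its complement. Put $w=\max_{l\notin T}x_l$. We claim that
\begin{equation}\label{eq:split}
0\le d(x,R)^2-d(x_T,R_T)^2-d(x_{-T},R_{-T})^2\le2\Big(w-\min_{l\in T}x_l\Big)_+^2 .
\end{equation}
The lower bound holds because $R\subset R_T\times R_{-T}$. For the upper bound, put $u=P_{R_T}x_T$, and let $u\vee w$ be the coordinatewise maximum. Since $T$ is an upper set and no coordinate of $P_{R_{-T}}x_{-T}$ exceeds $w$, the point $(u\vee w,P_{R_{-T}}x_{-T})$ lies in $R$. The vector $u$ either equals $x_T$ or replaces its two coordinates by their mean. In both cases
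\[
\|x_T-u\vee w\|^2=\|x_T-u\|^2+\|u-u\vee w\|^2,
\]
and \eqref{eq:split} follows. The same bounds hold for $R'$, and $R'_T=R_T$.

Keep the means outside $T$ fixed, and let the common mean on $T$ increase to $\beta$. This keeps $\mu$ in $F$. By Lemma \ref{lem:basic}(a) and dominated convergence, the expectation of the right side of \eqref{eq:split} tends to $0$. So $R_{-T}$ and $R'_{-T}$ satisfy the hypothesis of the lemma. By induction, the orders agree outside $T$. Sending the mean on $B$ down to $\alpha$ shows in the same way that they agree outside $B$.

The orders can therefore differ only in the set $\{(i,j)\in T\times B:i\succeq j\}$. At most one of $T$ and $B$ has two members, and those two are comparable. By transitivity, the possible values of this set form a chain under inclusion. Hence the cones are nested, say $R\subset R'$.

Suppose that $R\ne R'$, and choose $i,j$ with $i\succeq j$ but $i\not\succeq'j$. Let $a<a'$ be points of the support of $\rho$. Define $x_l=a'$ if $l\succeq'j$, and $x_l=a$ otherwise. Then $x\in R'\setminus R$. The continuous function $d(\cdot,R)^2-d(\cdot,R')^2$ is nonnegative, and it is positive at $x$, which is in the support of $X$. So $D_\mu(R)>D_\mu(R')$ for every $\mu$, a contradiction.
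\end{proof}

We deduce the mirror property:
\begin{equation}\label{eq:mirror}
\text{if $R\in\cR$ has a facet in $\{x_i=x_j\}$ and $\tau=(i\,j)$, then $\tau R\in\cR$.}
\end{equation}
The facet contains the common facet $F$ of ranking cones $C\subset R$ and $\tau C\subset R'$, for some $R'\in\cR$ other than $R$. A hyperplane separating $R$ from $R'$ contains $F$, so it is $\{x_i=x_j\}$. Thus $R$ and $\tau R'$ both contain $C$ and lie on the same side of this hyperplane. For $\mu\in F\cap M^n$, the law of $X$ is invariant under $\tau$, so \eqref{eq:indiff} gives
\[
D_\mu(R)=D_\mu(R')=D_\mu(\tau R').
\]
Lemma \ref{lem:rigid} yields $R=\tau R'$, which proves \eqref{eq:mirror}.

Now fix $R\in\cR$. Join $i$ and $j$ by an edge if $R$ has a facet in $\{x_i=x_j\}$, and call the connected components \emph{groups}. The facet inequalities define $R$, so papers in different groups are incomparable in its order. The transpositions along edges generate the group $G$ of all permutations that preserve each component. If $gR\in\cR$ and $\tau$ is such a transposition, then \eqref{eq:mirror} applied to $gR$ gives $g\tau R\in\cR$. Hence $gR\in\cR$ for all $g\in G$.

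Let $i$ and $j$ be incomparable papers in the same group. Then $x_i-x_j$ takes both signs on $\inte R$, so some interior point has $x_i=x_j$. This point also lies in $(i\,j)R\in\cR$, so $(i\,j)R=R$. Thus incomparable papers in a group have identical relations to all other papers. It follows that, within a group, being equal or incomparable is an equivalence relation whose classes are totally ordered. These classes are the tiers.

So $R$ is an element of a grouped ranking, whose elements are precisely the cones $gR$ with $g\in G$. These cones already cover $\R^n$, so they make up all of $\cR$.

Finally, suppose that every element of $\cS$ has an interior point in $M^n$. The inclusions $S\subset R$ and the covering property then force $S=R$ for each element. Together with Theorem \ref{thm:suff}, this proves the last assertion of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:linear}}

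A linear partition is finite, so Theorem \ref{thm:main} applies. Inside $M^n$, the union of the hyperplanes equals the union of the boundaries of the elements of a grouped ranking $\cR$. Each hyperplane that meets $M^n$ is therefore of the form $x_i=x_j$, and each element of $\cR$ lies on one side of it. So $i$ and $j$ are in the same group, and no report puts them in the same tier. All tiers of that group must then have size one.

Every group with at least two tiers produces such a hyperplane, so it is fully ranked. A group with one tier can be split into singletons without changing $\cR$. This gives the stated list of hyperplanes. The converse is a case of Theorem \ref{thm:suff}.

\section{Discussion}

Among projection mechanisms with finitely many convex answers, a conference that wants honesty can choose only the groups and the tier sizes. The list of truthful questions does not depend on the exponential family, so a model for the review noise cannot be used to extract more information in this way.

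Two problems remain open. First, we have not settled infinite convex partitions when $\inf\Theta>-\infty$, as in the hyperbolic secant family. The assumption that $\cS$ is finite or $\inf\Theta=-\infty$ is used only to show that the shift-invariant elements cover $\R^n$, in Case 2 of Proposition \ref{prop:step1}. A proof of that claim would remove it.

Second, we do not classify nonconvex partitions. Proposition \ref{prop:parity} relies on determinants of order $n$, whereas Theorem \ref{thm:suff} needs only those of order two. A classification of truthful unions of ranking cones may therefore require finer consequences of total positivity.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:hinge}}

Let $L$ be the value of $\Util_\mu(S)-\Util_\mu(S')$ for $U(u)=u$. Since $h_t(u)+t\downarrow u$ as $t\to-\infty$, we have $L\ge0$. Since $(t-u)_+=h_t(u)-u+t$, the same difference is at least $-L$ for $U(u)=(t-u)_+$. Every convex $U$ can be written as
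\[
U(u)=U(0)+cu+\int_{t>0}(u-t)_+\,\lambda(dt)+\int_{t\le0}(t-u)_+\,\lambda(dt),
\]
where $c$ is the right derivative at $0$ and $\lambda$ is a nonnegative measure. If $U$ is nondecreasing, then $\lambda((-\infty,0])\le c$, and Tonelli's theorem gives
\[
\Util_\mu(S)\ge\Util_\mu(S')+\big(c-\lambda((-\infty,0])\big)L\ge\Util_\mu(S').
\]
If both sets are shift invariant, then $L=0$, and Tonelli's theorem gives the inequality for every convex $U$.

\subsection{Proof of Lemma \ref{lem:basic}}

(a) The family has monotone likelihood ratios, so it is stochastically increasing. Apply the quantile functions to one uniform random variable. By monotonicity and symmetry, it suffices to prove convergence in probability as $m\uparrow\beta$. If $\beta<\infty$, this follows from $\E[\beta-X(m)]=\beta-m$. If $\beta=\infty$, fix $\theta_0\in\Theta$. For $\theta>\theta_0$,
\[
\mathbb P_\theta(X\le t)\le\exp\{(\theta-\theta_0)t+b(\theta_0)-b(\theta)\}.
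\]
If $\sup\Theta=\infty$, then $b(\theta)/\theta\to\infty$ because $b'\to\infty$. If $\sup\Theta<\infty$, then $b(\theta)\to\infty$ as $\theta\uparrow\sup\Theta$ by Fatou's lemma, because $\Theta$ is open. In both cases the bound tends to $0$.

(b) We have $d\theta/dm=1/\sigma^2(m)$. If $\sigma(m)\ge c|m|$ for some $c>0$ and all sufficiently negative $m$, then $\theta$ stays bounded as $m\to-\infty$. This contradicts $\inf\Theta=-\infty$.

(c) Fix $z\in S$ and put $y_s=P_S(sx)/s$. These points are bounded as $s\to\infty$, and every limit point $y$ lies in $\rec S$. For $v\in\rec S$, applying \eqref{eq:vi} with the point $z+sv\in S$ gives
\[
\langle x-y_s,\ z/s+v-y_s\rangle\le0 .
\]
Hence $\langle x-y,v-y\rangle\le0$ for all $v\in\rec S$, which means that $y=P_{\rec S}x$.

\end{document}
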